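# Highly antistrong orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph is $k$-arc-antistrong if every ordered pair of distinct vertices is joined by $k$ arc-disjoint forward antidirected trails. Bang-Jensen, Bessy, Jackson and Kriesell characterized the graphs with such an orientation for $k=1$. We treat all $k$. A cut condition, computable in polynomial time, determines the largest attainable $k$ to within an additive term $O(\min\{k,\log n\})$. This holds for all mixed graphs on $n$ vertices, and for mixed graphs the error term is best possible. For graphs, the error $O(\log n)$ can be achieved by a well-balanced orientation. We characterize exactly the graphs with an orientation containing $k$ arc-disjoint antistrong spanning subdigraphs, and the $(2k+O(\log n))$-edge-connected graphs with a $k$-arc-antistrong orientation. Without a connectivity assumption the latter problem is NP-complete for $k=2$.

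**Keywords:** antistrong digraph, orientation, bipartite representation, mixed graph, splitting off

## 1 Introduction

Our terminology follows [4]. Parallel edges and arcs are allowed. The graphs that we orient have no loops and have $n\ge3$ vertices. A **mixed graph** has both edges and arcs, and is oriented by directing its edges. A **forward antidirected trail** is a trail whose arcs are alternately forward and backward, the first and last being forward. A digraph is **$k$-arc-antistrong** if it has $k$ arc-disjoint forward antidirected $(x,y)$-trails for all distinct $x,y$, and **antistrong** if this holds for $k=1$. For a mixed graph $M$, let $\alpha(M)$ be the largest $k$ for which $M$ has a $k$-arc-antistrong orientation.

Bang-Jensen, Bessy, Jackson and Kriesell [3, Theorem 6.8] proved that a graph $G$ has $\alpha(G)\ge1$ if and only if
$$e(\mathcal Q)\ge|\mathcal Q|-1+b(\mathcal Q)\tag{1}$$
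for every partition $\mathcal Q$ of $V(G)$. Here $e(\mathcal Q)$ counts the edges between different parts, and $b(\mathcal Q)$ counts the parts inducing bipartite graphs. They deduced that $\alpha(G)\ge1$ for 4-edge-connected nonbipartite graphs. Two of their questions on decompositions were settled in [1], but we know of no earlier study of $k$-arc-antistrong orientations for $k\ge2$.

Our aim is to extend their theorem to every $k$, as Nash-Williams [17] extended Robbins' theorem on strong orientations. We define a cut parameter $\mu(M)$ and prove that
$$\max\{\lfloor\mu(M)/2\rfloor,\ \mu(M)-O(\log n)\}\le\alpha(M)\le\mu(M).\tag{2}$$
For comparison, a random orientation, analysed as in Karger [13], loses $O(\sqrt{\mu\log n})$. The closest rounding result is due to Hershkowitz, Klein and Zenklusen [11], who round a fractional $k$-edge-connected subgraph with a constant loss of connectivity. An orientation must in addition use exactly one edge from each of a family of pairs, and under such constraints a logarithmic loss turns out to be unavoidable.

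Section 2 introduces $\mu$. In Section 3 we extend (1) exactly to $k$ arc-disjoint antistrong spanning subdigraphs. Section 4 contains (2), its well-balanced version, and the characterization for highly connected graphs. These rest on a rounding theorem proved in Section 5. Section 6 shows that (2) is tight for mixed graphs and that computing $\alpha$ is NP-hard for graphs. We end with an open problem.

## 2 A cut condition

A **cut** is a nonempty proper set of vertices. Its **weight** is the total weight of the edges with exactly one end in it. We write $\lambda(G)$ for the edge-connectivity of $G$. The **bipartite index** $\operatorname{bi}(G)$ is the least number of edges whose deletion makes $G$ bipartite.

The **bipartite representation** $B(M)$ of a mixed graph $M$ has two vertices $v',v''$ for each vertex $v$. An arc $uv$ gives the edge $u'v''$, and an edge $uv$ gives both $u'v''$ and $v'u''$. The one or two edges arising from the same arc or edge form a **class**. Orienting $M$ amounts to choosing one edge from each class. The following observation is implicit in [3, Section 3].

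**Proposition 2.1.** *A digraph $D$ is $k$-arc-antistrong if and only if $B(D)$ is $k$-edge-connected.*

**Proof:** Forward antidirected $(x,y)$-trails correspond to $(x',y'')$-trails in $B(D)$. As $n\ge3$, the pairs $x'y''$ with $x\ne y$ form a connected graph, so every cut separates one of them. Now apply Menger's theorem. ⋄

A **fractional orientation** of $M$ is a nonnegative weighting of the edges of $B(M)$ with sum 1 on each class. Let $\mu(M)$ be the maximum, over all fractional orientations, of the minimum weight of a cut. It can be computed in polynomial time by linear programming, and $\alpha(M)\le\mu(M)$ by Proposition 2.1. For graphs there is an explicit formula, in which $i(X)$ counts the edges inside $X$ and $e(S,T)$ the edges between $S$ and $T$.

**Proposition 2.2.** *For every graph $G=(V,E)$,*
$$\mu(G)=\tfrac12\lambda(B(G))=\min\Big\{e(S,T)+i(X)+i(Y)+\tfrac12e(S\cup T,X\cup Y)\Big\},\tag{3}$$
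*where the minimum is over all partitions of $V$ into four possibly empty sets $S,T,X,Y$ with $S\ne V\ne T$. In particular,*
$$\min\{\lambda(G)/2,\operatorname{bi}(G)\}\le\mu(G)\le\operatorname{bi}(G).$$

**Proof:** Exchanging $v'$ and $v''$ for all $v$ maps an optimal fractional orientation to another one. Their average is optimal and has all weights $1/2$. This gives the first equality.

Given a cut $Z$ of $B(G)$, put $v$ in $S$, $T$, $X$ or $Y$ according as $Z$ contains both copies of $v$, neither, only $v'$, or only $v''$. An edge of $G$ gives two edges crossing $Z$ if it joins $S$ to $T$, lies inside $X$, or lies inside $Y$. It gives one if it joins $S\cup T$ to $X\cup Y$, and none otherwise. This proves (3).

The expression in (3) is at least $\lambda(G)/2$ when $S\cup T\neq\emptyset$. Its minimum subject to $S\cup T=\emptyset$ is $\operatorname{bi}(G)$. ⋄

## 3 Arc-disjoint antistrong spanning subdigraphs

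The case $k=1$ of the next theorem is (1).

**Theorem 3.1.** *A graph $G=(V,E)$ has an orientation with $k$ arc-disjoint antistrong spanning subdigraphs if and only if*
$$e(\mathcal Q)\ge k(|\mathcal Q|-1)+\sum_{X\in\mathcal Q}\max\{0,k-\operatorname{bi}(G[X])\}\tag{4}$$
*for every partition $\mathcal Q$ of $V$.*

**Proof:** For $F\subseteq E$, let $c(F)$ and $c_0(F)$ be the numbers of components and of bipartite components of $(V,F)$. The cycle matroid and the even bicircular matroid of $G$ have rank functions $n-c$ and $n-c_0$. By [3, Theorem 6.2 and Lemma 6.6], a spanning subgraph has an antistrong orientation precisely when it contains disjoint independent sets of these two matroids, of sizes $n-1$ and $n$ respectively. The matroid union theorem, applied to $k$ copies of each, shows that the required orientation exists if and only if
$$|E\setminus F|\ge k(c(F)-1)+kc_0(F)\quad\text{for all }F\subseteq E.\tag{5}$$

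Assume (4). Given $F$, let $\mathcal Q$ consist of the vertex sets of the components of $(V,F)$. Then $E\setminus F$ contains all edges between the parts, and at least $\operatorname{bi}(G[X])$ edges inside each bipartite component $X$. Adding these up gives (5).

Conversely, assume (5). Given $\mathcal Q$, form $F$ by deleting the edges between the parts and, in each part $X$ with $\operatorname{bi}(G[X])<k$, a smallest set of edges whose deletion makes it bipartite. Then $c(F)\ge|\mathcal Q|$, and $c_0(F)$ is at least the number of such parts. So (5) gives (4). ⋄

**Corollary 3.2.** *If $\lambda(G)\ge4k$ and $\operatorname{bi}(G)\ge k$, then $\alpha(G)\ge k$.*

**Proof:** For $\mathcal Q=\{V\}$ both sides of (4) vanish. Otherwise $e(\mathcal Q)\ge2k|\mathcal Q|$. ⋄

For mixed graphs, matroid intersection gives a sufficient condition.

**Proposition 3.3.** *If $\mu(M)\ge2k$, then an orientation of $M$ with $k$ arc-disjoint antistrong spanning subdigraphs exists and can be found in polynomial time.*

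**Proof:** Let $x$ be an optimal fractional orientation and let $E_B=E(B(M))$. If $Z\subseteq E_B$ forms a spanning subgraph with $c(Z)$ components, then $x(E_B\setminus Z)\ge k(c(Z)-1)$.

Let $r_1$ be the rank function of the union of $k$ copies of the cycle matroid of $B(M)$, and let $r_2$ be that of the partition matroid defined by the classes. For each $Y\subseteq E_B$ there is a set $Z\subseteq Y$ with $r_1(Y)=|Y\setminus Z|+k(2n-c(Z))$. Since $r_2(E_B\setminus Y)\ge x(E_B\setminus Y)$,
$$r_1(Y)+r_2(E_B\setminus Y)\ge x(E_B\setminus Z)+k(2n-c(Z))\ge k(2n-1).$$
Edmonds' intersection theorem and algorithm [7] now give $k$ edge-disjoint spanning trees of $B(M)$ which together use at most one edge of each class. ⋄

## 4 $k$-arc-antistrong orientations

Throughout this section put $\ell=\lceil10^5\ln 2n\rceil$. We have not optimized the constants. Our main result replaces the factor 2 of Proposition 3.3 by an additive term.

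**Theorem 4.1.** *Every mixed graph $M$ satisfies*
$$\max\{\lfloor\mu(M)/2\rfloor,\ \mu(M)-\ell\}\le\alpha(M)\le\mu(M).$$
*An orientation achieving the lower bound can be found in deterministic polynomial time.*

An orientation of a graph $G$ is **well-balanced** if, for all distinct $u,v$, it has $\lfloor\lambda_G(u,v)/2\rfloor$ arc-disjoint directed $(u,v)$-paths, where $\lambda_G(u,v)$ is the local edge-connectivity. Nash-Williams [17] proved that every graph has one. It can be chosen to be almost as antistrong as any orientation.

**Theorem 4.2.** *Every graph $G$ has a well-balanced orientation which is $k$-arc-antistrong for all $k\le\mu(G)-16\ell$.*

For highly connected graphs the answer is exact. The case $k=1$ below is [3, Corollary 6.9]. The leading term $2k$ cannot be lowered, since every vertex needs in-degree and out-degree at least $k$.

**Theorem 4.3.** *Let $G$ be a graph with $\lambda(G)\ge\min\{4k,\,2k+10\ell\}$. Then $G$ has a $k$-arc-antistrong orientation if and only if $\operatorname{bi}(G)\ge k$.*

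All three theorems follow from a statement about arbitrary classes of edges. A **system** on a vertex set $W$ consists of

- nonnegative rational weights $w$ on the pairs of distinct vertices,
- a set $F$ of arcs on $W$, possibly including loops, partitioned into classes, and
- a rational capacity $a_e\in(0,1]$ for each $e\in F$.

A **fractional choice** is a nonnegative rational vector $x$ on $F$ with sum 1 on each class. It is a **choice** if it is integral. For $S\subseteq W$, let $w(S)$ be the total weight of the pairs with exactly one end in $S$, and put
$$d_x(S)=w(S)+\sum_{e\text{ leaves or enters }S}a_ex_e,\qquad f_x(S)=\sum_{e\text{ leaves }S}x_e-\sum_{e\text{ enters }S}x_e.$$

**Theorem 4.4.** *Consider a system on $N\ge2$ vertices and rationals $\kappa\ge L\ge10^5\ln N$. Let $x$ be a fractional choice with $d_x(S)\ge\kappa$ for all cuts $S$. Then one can find in polynomial time a choice $y$ such that, for all cuts $S$,*
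$$d_y(S)\ge\kappa-L\qquad\text{and}\qquad|f_y(S)-f_x(S)|\le\frac L\kappa\,d_y(S).$$

We prove this in Section 5. In the applications the system is a bipartite representation, with each edge $u'v''$ directed from $u'$ to $v''$, and with $w=0$ and $L=\ell$. All capacities are 1 unless stated otherwise.

**Proof of Theorem 4.1:** By Propositions 2.1 and 3.3, only the bound $\mu(M)-\ell$ remains, and we may assume $\mu(M)\ge\ell$. Apply Theorem 4.4 to an optimal fractional orientation, with $\kappa=\mu(M)$. ⋄

For Theorem 4.2 we reserve some edges and use them to complete an Eulerian orientation. A similar completion is used by Asadpour et al. [2]. We need three known results.

- Every graph $G$ has a set $P$ of new edges pairing its odd-degree vertices such that every Eulerian orientation of $G+P$ restricts to a well-balanced orientation of $G$ [17].
- Suppose all vertices of a mixed graph have even total degree. It has an Eulerian orientation if, for every set $X$, the numbers of arcs leaving and entering $X$ differ by at most the number of undirected edges crossing $X$ [8].
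- For an integer $j\ge1$, a connected graph on $N$ vertices has at most $N^{2j}$ cuts, up to complementation, of weight at most $j$ times the minimum (see [13]).

**Proof of Theorem 4.2:** Put $\mu=\mu(G)$. By [17] we may assume $\mu>16\ell$. Form a spanning subgraph $H$ by taking each edge independently with probability $p=4\ell/\mu<1/4$. We claim that, with positive probability, every cut $Z$ of $B(G)$ satisfies
$$\tfrac p2\,d_{B(G)}(Z)\le d_{B(H)}(Z)\le2p\,d_{B(G)}(Z).\tag{6}$$
Indeed, let $j\ge1$ be the integer with $2\mu j\le d_{B(G)}(Z)<2\mu(j+1)$. Then $d_{B(H)}(Z)/2$ is a sum of independent variables in $[0,1]$, with mean at least $4\ell j$. By Chernoff's inequality, (6) fails with probability at most $2e^{-\ell j/2}$. The claim follows because $\sum_{j\ge1}2(2n)^{2j+2}e^{-\ell j/2}<1$.

Fix such an $H$ and let $G'=G-E(H)$. By (6), the fractional orientation $x\equiv1/2$ of $G'$ has all cuts of weight at least $\kappa=(1-2p)\mu=\mu-8\ell\ge\mu/2$. Theorem 4.4 gives an orientation $D'$ of $G'$ with $\lambda(B(D'))\ge\mu-9\ell$.

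For a cut $X$ of $G$, let $Z$ consist of both copies of the vertices of $X$. Then $f_x(Z)=0$, so Theorem 4.4 and (6) give
$$|d^+_{D'}(X)-d^-_{D'}(X)|\le\frac\ell\kappa\,d_{G'}(X)\le\frac p2\,d_G(X)\le d_H(X).$$
Hence $D'$ extends to an Eulerian orientation of $G+P$. Its restriction to $G$ is well-balanced and contains $D'$. ⋄

**Proof of Theorem 4.3:** Necessity follows from Proposition 2.2. Suppose that $\beta=\operatorname{bi}(G)\ge k$. By Corollary 3.2 we may assume $2k+10\ell\le\lambda(G)<4k$, so $k>5\ell$. If $\beta\ge k+\ell$, then $\mu(G)\ge k+\ell$ by Proposition 2.2, and Theorem 4.1 applies. We may therefore assume $\beta<k+\ell$, which gives $\lambda(G)\ge2(\beta+4\ell)$.

Choose a bipartition $\{X_0,Y_0\}$ of $V$ such that the set $O$ of edges inside its parts has size $\beta$. Give capacity 1 to the edges of $B(G)$ arising from $O$, and capacity $\theta=\beta/(\beta+4\ell)$ to the others.

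We check that $x\equiv1/2$ satisfies $d_x(Z)\ge\beta$ for every cut $Z$, using the notation of Proposition 2.2. If $S\cup T\ne\emptyset$, then $d_x(Z)\ge\theta\lambda(G)/2\ge\beta$. If $\{X,Y\}=\{X_0,Y_0\}$, then $d_x(Z)=\beta$. For any other bipartition $\{X,Y\}$, let $O'$ be the set of edges inside its parts. Then $O\triangle O'$ is the set of edges crossing the cut $X\triangle X_0$, so $d_x(Z)\ge\theta|O'|\ge\theta(\lambda(G)-\beta)\ge\beta$.

Let $D$ be the orientation given by Theorem 4.4 with $\kappa=\beta$. The edges of $B(D)$ crossing $Z_0=X_0'\cup Y_0''$ are exactly the $\beta$ edges arising from $O$. Let $Z$ be any cut other than $Z_0$ and its complement. Suppose it is crossed by $q$ of these edges and by $p$ others. Theorem 4.4, applied to the cuts $Z$ and $Z\triangle Z_0$, gives
$$\theta p+q\ge\beta-\ell,\qquad\theta p+(\beta-q)\ge\beta-\ell.$$
Adding these yields $\theta p\ge\beta/2-\ell\ge\beta/4$. Consequently
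$$p+q=(\theta p+q)+\frac{4\ell}{\beta}\,\theta p\ge\beta\ge k.$$
Thus $B(D)$ is $k$-edge-connected. ⋄

## 5 Rounding fractional choices

To prove Theorem 4.4 we first pass to an extreme point, which leaves only $O(N)$ arcs undecided. We then move the ends of these arcs away from a constant fraction of the vertices and split those vertices off. Each round costs a constant amount of connectivity, and there are $O(\log N)$ rounds.

We begin with three known lemmas. The first is the standard consequence of uncrossing minimum cuts to a laminar family (see Jain [12]).

**Lemma 5.1.** *In a connected graph on $N$ vertices with positive edge weights, the incidence vectors of the edge sets of the minimum cuts span a space of dimension at most $2N$.*

The second is Lovász's splitting theorem [15, Problem 6.53], applied after scaling the weights to even integers. Frank [9] gives a polynomial algorithm for the weighted case.

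**Lemma 5.2.** *Let all cuts of a graph on $W$ with nonnegative rational weights have weight at least $\kappa$, and let $s\in W$. The edges at $s$ can be replaced by new weighted edges on $W-s$ so that all cuts of the resulting graph on $W-s$ have weight at least $\kappa$. Moreover, for each $S\subseteq W$, the new edges crossing $S-s$ weigh no more than the removed edges crossing $S$.*

The third is the upper barrier lemma of Batson, Spielman and Srivastava [6, Lemma 3.3]. For a symmetric matrix $A\prec uI$ put $\Phi^u(A)=\operatorname{tr}(uI-A)^{-1}$.

**Lemma 5.3.** *Let $A\prec uI$, $\delta>0$ and $R=((u+\delta)I-A)^{-1}$. If*
$$\psi(v):=\frac{v^TR^2v}{\Phi^u(A)-\Phi^{u+\delta}(A)}+v^TRv\le1,$$
*then $A+vv^T\prec(u+\delta)I$ and $\Phi^{u+\delta}(A+vv^T)\le\Phi^u(A)$.*

We use Lemma 5.3 to decide where the ends of the arcs should go. The idea that the barrier method produces thin forests of linear size is not new. As far as we know it is due to Goemans; see [10] for related results. We prove the form that we need.

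**Lemma 5.4.** *Let $w$ be a nonnegative weighting of the pairs of a set $W$ of $N\ge2$ vertices. Suppose $U\subseteq W$, $|U|\ge N/2$, and $w(\{v\})\ge g>0$ for all $v\in U$. Then there are a set $Z\subseteq U$ with $|Z|\ge N/16$ and a map $\pi:Z\to W\setminus Z$ such that each $S\subseteq W$ separates at most $24w(S)/g$ of the pairs $\{v,\pi(v)\}$.*

**Proof:** For each pair $e=ij$ of positive weight put $b_e=\mathbf 1_i-\mathbf 1_j$. Let $\Lambda=\sum w_eb_eb_e^T$, let $\Lambda^+$ be its pseudoinverse, and put $v_e=(\Lambda^+)^{1/2}b_e$. Then $\sum w_ev_ev_e^T\preceq I$.

Put $\varepsilon=gN/16$ and $\delta=1/\varepsilon$. We select $s=\lceil N/8\rceil$ pairs one at a time. After $t$ steps, let $A$ be the sum of $v_ev_e^T$ over the selected pairs, and let $u=16/g+t\delta$. We maintain $A\prec uI$ and $\Phi^u(A)\le\varepsilon$, which hold when $t=0$.

Suppose $t<s$. Comparing eigenvalues gives $\Phi^u(A)-\Phi^{u+\delta}(A)\ge\delta\operatorname{tr}R^2$, and hence
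$$\sum_e w_e\psi(v_e)\le1/\delta+\operatorname{tr}R\le2\varepsilon=gN/8.$$
Since $2t<N/4$, more than $N/4$ vertices of $U$ lie in no selected pair. The pairs meeting these vertices have total weight greater than $gN/8$, so one of them has $\psi(v_e)\le1$. Select it, mark one of its previously uncovered ends $v\in U$, and let $\pi(v)$ be its other end. Lemma 5.3 preserves the two conditions.

At the end $u\le24/g$, because $s\le N/2$. Thus the sum of $b_eb_e^T$ over the selected pairs is at most $(24/g)\Lambda$ in the semidefinite order. Evaluating at $\mathbf 1_S$ shows that $S$ separates at most $24w(S)/g$ of them.

Each selected pair covers a new vertex, so these pairs form a forest. Colour the forest properly with two colours. One colour class contains at least $s/2$ marked vertices, and we take these as $Z$. ⋄

**Proof of Theorem 4.4:** Put $\eta=1152/\kappa$ and $\rho=1+2\eta$. Keeping $\kappa\ge48$ fixed, we prove the following by induction on the integer $p\ge0$.

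**Claim.** *Suppose a system has $N\le(16/15)^p$ vertices and a fractional choice $x$ with $d_x(S)\ge\kappa$ for all cuts $S$. Then it has a choice $y$ such that, for all cuts $S$,*
$$\kappa\le\rho^pd_y(S),\qquad|f_y(S)-f_x(S)|\le(\rho^p-1)d_y(S).\tag{7}$$

For $N=1$ there are no cuts. So let $N\ge2$, and hence $p\ge1$.

*Passing to an extreme point.* Let $z$ be an extreme point of the polytope defined by nonnegativity, the class equations, and
$$f_z(\{v\})=f_x(\{v\})\ \text{ for all }v\in W,\qquad d_z(S)\ge\kappa\ \text{ for all cuts }S.$$
The polytope contains $x$, and $f_z(S)=f_x(S)$ for all $S$ by additivity. Restricted to the support of $z$, the tight cut inequalities have rank at most $2N$ by Lemma 5.1. Thus the size of the support exceeds the number of classes by at most $3N$. A class with $m\ge2$ arcs in the support contributes $m-1\ge m/2$ to this excess. Hence at most $6N$ arcs have $0<z_e<1$.

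Delete the arcs with $z_e=0$. Choose each arc with $z_e=1$ permanently, remove its class and, unless it is a loop, add $a_e$ to the weight $w$ between its ends. It suffices to prove (7) for the resulting system with $z$ in place of $x$, and we keep the same notation for it.

The remaining arcs have at most $12N$ ends. So the set $U$ of vertices carrying at most 24 ends has size at least $N/2$. Each $v\in U$ has $w(\{v\})\ge\kappa-24\ge\kappa/2$. Let $Z$ and $\pi$ be given by Lemma 5.4 with $g=\kappa/2$.

*Moving the ends.* Form a second system by moving every arc end at a vertex $v\in Z$ to $\pi(v)$, and replacing $w$ by $(1+\eta)w$. Denote its functions by $d^1$ and $f^1$. For any set $S$, at most $24\cdot48\,w(S)/\kappa=\eta w(S)$ ends change sides. Therefore every fractional choice $y$ satisfies
$$d_y(S)\le d^1_y(S)\le d_y(S)+2\eta w(S)\le\rho\,d_y(S)\tag{8}$$
and, since $|y_e-z_e|\le1$,
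$$|f_y(S)-f_z(S)|\le|f^1_y(S)-f^1_z(S)|+\eta\,d_y(S).\tag{9}$$
In particular $d_z^1(S)\ge\kappa$ for all cuts $S$.

*Splitting off.* Apply Lemma 5.2 successively to the vertices of $Z$, in the weighted graph with cut function $d^1_z$. No arc has an end in $Z$, so the arcs are unaffected, and we add the new edges to the fixed weights. We obtain a third system on $W\setminus Z$, with functions $d^2$ and $f^2$, in which $d_z^2$ is at least $\kappa$ on all cuts. For every fractional choice $y$ and every $S\subseteq W$,
$$d^2_y(S\setminus Z)\le d^1_y(S),\qquad f^2_y(S\setminus Z)=f^1_y(S).\tag{10}$$

As $1\le|W\setminus Z|\le15N/16$, induction gives a choice $y$ satisfying (7) for the third system, with $z$ and $p-1$. Let $S$ be a cut of $W$. If $S\setminus Z$ is a cut of $W\setminus Z$, then (8)–(10) give
$$\kappa\le\rho^{p-1}d^2_y(S\setminus Z)\le\rho^pd_y(S)$$
and
$$|f_y(S)-f_z(S)|\le\big((\rho^{p-1}-1)\rho+\eta\big)d_y(S)\le(\rho^p-1)d_y(S).$$
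Otherwise no arc of the second system crosses $S$. Then $d^1_y(S)=d^1_z(S)\ge\kappa$ and $f^1_y(S)=f^1_z(S)=0$, so (7) follows from (8) and (9). This proves the claim.

Now take $p=\lceil16\ln N\rceil\le18\ln N$ and put $\xi=2\eta p$. Then $\xi\le L/(2\kappa)\le1/2$. We have $\rho^{-p}\ge1-\xi$ and $\rho^p-1\le e^\xi-1\le2\xi$, so (7) gives both inequalities of the theorem.

It remains to consider the running time. An extreme point can be found by the ellipsoid method, with a minimum cut computation for separation. Lemma 5.4 needs only rational arithmetic. Indeed, if $K$ is the sum of $b_eb_e^T$ over the selected pairs, then $A$ has the same eigenvalues as $\Lambda^+K$, and
$$v_e^T(uI-A)^{-j}v_e=b_e^T(uI-\Lambda^+K)^{-j}\Lambda^+b_e.$$
The weights $w$ occur only on the right-hand sides of the linear programs. Hence each of the $O(\log N)$ rounds adds only polynomially many bits to their common denominator. ⋄

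## 6 Tightness and complexity

Both lower bounds in Theorem 4.1 have the right order for mixed graphs. Our construction adapts the tree argument behind Hoffman's example in discrepancy theory (see [16, Chapter 4]).

**Theorem 6.1.** *For all integers $q\ge s\ge1$ there is a mixed graph $M$ on $3\cdot4^s-1$ vertices with $\mu(M)\ge q+s$ and $\alpha(M)=q$.*

**Proof:** Let $m=4^s$. We first describe an auxiliary graph on nodes $0,\dots,m$, in which consecutive nodes are joined by $q$ fixed edges. Bisect $[0,m]$ repeatedly until only unit intervals remain. For each of the $m-1$ bisected intervals $[a,b]$, with midpoint $c$, introduce a class consisting of the edges $ac$ and $cb$.

Give these new edges weight $1/2$. A cut separating at least two consecutive pairs has weight at least $2q\ge q+s$. Each unit interval lies in $2s$ bisected intervals, so a cut separating just one consecutive pair has weight $q+s$.

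On the other hand, suppose one edge is chosen from each class. Start with $[0,m]$ and repeatedly pass to the half which was not chosen. We arrive at a unit interval covered by no chosen edge, and thus at a cut with exactly $q$ edges. No cut has fewer.

To realize this in a mixed graph, take vertices $v_0,\dots,v_m$, with indices modulo $m+1$. Add $2q$ arcs $v_iv_{i+1}$ for each $i$, and regard $v_i'$ and $v_{i+1}''$ as belonging to node $i$. For $1\le i\le m$, add $q$ arcs $v_{i-1}v_{i+1}$, which give the fixed edges. For each class $\{ac,cb\}$, add two vertices $g,h$, the edge $gh$, and $2q$ copies of each of the arcs
$$gv_{a+1},\qquad v_ch,\qquad hv_{c+1},\qquad v_bg.$$
These attach $g',h'',h',g''$ to the nodes $a,c,c,b$ respectively. The two orientations of $gh$ therefore give the edges $ac$ and $cb$. A cut of $B(M)$ which splits a node has at least $2q$ fixed edges, and the other cuts are those of the auxiliary graph. ⋄

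Taking $q=s$ shows that the factor 2 is attained. In general $s$ can be as large as $\min\{q,\frac12\log_2n-O(1)\}$, so the error $O(\min\{\mu,\log n\})$ is optimal throughout the range of the parameters.

For graphs, we relate the problem to the decomposition of edge-connectivity.

**Lemma 6.2.** *Given a graph $H$ on at least two vertices and a fixed $k\ge1$, one can construct in polynomial time a graph $G$ with $\mu(G)\ge\lambda(H)/2$ such that $\alpha(G)\ge k$ if and only if $H$ decomposes into two $k$-edge-connected spanning subgraphs.*

**Proof:** Put $m=k+|E(H)|$. Replace each vertex $v$ by two vertices $v_1,v_2$ joined by $2m$ edges. Order the ends of each edge $uv$ arbitrarily and replace it by $u_1v_2$. At one vertex $r_1$, attach a triangle whose edges have multiplicity $2m$.

For any orientation $D$ of this graph $G$, the graph $B(D)$ is the union of a graph $B_1$ on the vertices $v_1',v_2''$, a graph $B_2$ on the vertices $v_1'',v_2'$, and a graph $B_0$ arising from the triangle. Each of $B_1,B_2$ meets the rest in a single vertex. So $B(D)$ is $k$-edge-connected if and only if all three graphs are. The same decomposition of $B(G)$ shows that $\lambda(B(G))\ge\lambda(H)$.

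If $D$ is $k$-arc-antistrong, then identifying the two vertices belonging to each $v$, in $B_1$ and in $B_2$, gives the required decomposition of $H$. Conversely, let $H_1,H_2$ be such a decomposition. Orient the edges arising from $H_1$ from index 1 to index 2, and those arising from $H_2$ in the other direction. In each bundle of $2m$ edges, orient $m$ edges each way. Then $B_0,B_1,B_2$ are $k$-edge-connected. ⋄

**Theorem 6.3.** *It is NP-complete to decide whether a graph has a 2-arc-antistrong orientation.*

**Proof:** Membership in NP follows from Proposition 2.1. A 4-regular graph decomposes into two 2-edge-connected spanning subgraphs precisely when it decomposes into two Hamiltonian cycles. Péroche [18] proved that deciding this is NP-complete. Apply Lemma 6.2. ⋄

## 7 Remarks and open problems

Theorems 4.1 and 6.1 determine the order of the largest gap between $\alpha$ and $\mu$ for mixed graphs. The examples use prescribed arcs, and for undirected graphs we expect a smaller gap. We have not been able to prove the following.

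**Conjecture 7.1.** *There is a constant $C$ such that $\alpha(G)\ge\mu(G)-C$ for every graph $G$.*

By Lemma 6.2, this would imply the conjecture of Bang-Jensen and Yeo [5] that every $(2k+O(1))$-edge-connected graph decomposes into two $k$-edge-connected spanning subgraphs. See Klein, Olver and Yeoh [14] for a recent account of that problem.
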